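\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }

\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\depth}{depth}
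\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\title{Matijevic--Roberts type theorem and $G$-primary decomposition
for arbitrary flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand\thefootnote{}\footnotetext{\textit{Key Words and Phrases}.
Flat group scheme, $G$-primary submodule, Matijevic--Roberts type theorem,
Andr\'e--Quillen homology.
2020 \textit{Mathematics Subject Classification}. Primary 14L30; Secondary 13D03, 13H10.}}

\begin{abstract}
Let a flat group scheme $G$ act on a noetherian scheme $X$.
With no finiteness assumption on $G$, we prove that Bass numbers (up to a
shift) and the complete intersection defect are constant along orbits, and
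that a minimal $G$-primary decomposition refines to a minimal primary
decomposition.
The Matijevic--Roberts type theorem for the Cohen--Macaulay, Gorenstein and
complete intersection properties follows for every quasi-compact $G$.
For regularity we find the exact hypothesis: a flat group scheme of finite
type over a regular base satisfies the theorem if and only if its geometric
points lift to all thickenings of length two.
\end{abstract}

\section{Introduction}

To fix ideas, let a flat affine group scheme $G$ act on the spectrum of a
noetherian ring $A$, and write $I^*$ for the largest $G$-ideal inside an
ideal $I$.
The model case is a ring graded by an abelian group $\Gamma$.
There $G=\Spec\mathbb Z[\Gamma]$, and $I^*$ is generated by the homogeneous
elements of $I$.
Already in this case $G$ can be of infinite type and can have nonreduced fibers.

A Matijevic--Roberts type theorem compares the local ring at a prime $P$ with
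the local ring at a minimal prime of $P^*$.
The first such theorems answered a question of Nagata on $\mathbb Z$-graded
Cohen--Macaulay rings \cite{HR}, \cite{MR}.
Goto and Watanabe \cite{GW} compared Bass numbers over $\mathbb Z^n$-graded
rings, and complete intersections were studied in \cite{AA}.
Kamoi \cite{Kamoi} allowed an arbitrary $\Gamma$ for the Cohen--Macaulay and
Gorenstein properties.
Hashimoto and Miyazaki \cite[Corollary~7.7]{HM} treated all flat group schemes
of finite type acting on noetherian schemes; for regularity they assume
smoothness or a perfect base field.
Later theorems for $F$-singularities \cite{Hashimoto} and for seminormality
\cite{HS} stay within these classes of groups.

The theory of $G$-primary decomposition in \cite{HM} has the same limitation.
Existence is proved there for every flat $G$.
The main theorem \cite[Theorem~6.10]{HM}, which refines a minimal $G$-primary
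decomposition to a minimal primary one, requires finite type.
So does the fact that a $G$-primary submodule has no embedded primes.
For linear algebraic groups, see also \cite{PT}.

We remove the finite type hypothesis from both theories.
Let $x$ and $y$ lie in one orbit of an arbitrary flat group scheme.
We show that an equivariant module has the same Bass numbers at $x$ and $y$,
up to a shift by the difference of codimensions, and that the two local rings
have the same complete intersection defect (Theorem~\ref{orbit.thm}).
This gives all the assertions of \cite[Corollary~7.7 (i), (ii)]{HM} for every
quasi-compact flat $G$ (Corollary~\ref{MR.cor}).
In that corollary neither flatness nor quasi-compactness can be omitted.
The theorem on $G$-primary decompositions holds even without
quasi-compactness (Theorem~\ref{primary.thm}).

The method of \cite{HM} is to find a noetherian local ring which is flat over
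both local rings and over which the stalks of equivariant modules become
isomorphic \cite[Theorem~7.2]{HM}.
One would like to extend that statement itself, but this is impossible: it
fails for a commutative affine group scheme over a field acting on an
artinian scheme (Example~\ref{nocover.ex}).
We work instead with a non-noetherian common extension.
Perrin's approximation theorem \cite{Perrin} shows that its two closed fibers
are limits of complete intersections, and we cut it down by a finitely
generated ideal adapted to both fibers at once.

Regularity is not constant along orbits in general, even for groups of finite
type.
We prove that it is constant, and so is the embedding codimension, whenever
$G(T)\to G(\ell)$ is surjective for every local ring $T$ of length two over
the base with algebraically closed residue field $\ell$.
This condition holds for smooth groups and for groups over perfect fields.
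It also holds for all diagonalizable groups and all Frobenius twists.
It is \emph{necessary} for the Matijevic--Roberts type theorem on regularity
if $G$ is of finite type over a regular scheme, or quasi-compact over a field
(Theorem~\ref{regular.thm}).
We do not claim necessity for other $G$.

Section~2 collects what we need on orbits, Andr\'e--Quillen homology, and
local rings of group schemes.
Section~3 compares two noetherian local rings with a common flat extension.
In section~4 we deduce the Matijevic--Roberts type theorem and give the
counterexamples.
Section~5 concerns $G$-primary submodules, and section~6 regularity.

The computations in section~3 are modeled on the noetherian formulas of
Foxby and Thorup \cite{FT} for Bass numbers and of Avramov \cite{Av2} for the
complete intersection defect.
Andr\'e--Quillen homology of non-noetherian rings is used for descent of
regularity in \cite{ABM}, and torsors under non-smooth groups are used to
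construct regular schemes in \cite{Schroer}.

\section{Preliminaries}

\para Throughout, $S$ is a scheme, $G$ an $S$-group scheme, and $X$ a
$G$-scheme with action $a:G\times X\to X$.
Our only standing hypothesis is that the projection $p_2:G\times X\to X$ is
flat, which is automatic if $G$ is flat over $S$.
The involution $(g,x)\mapsto(g^{-1},gx)$ exchanges $a$ and $p_2$.
So $a$ is flat, and every fiber of $a$ or $p_2$ is isomorphic to a group
scheme over a field.

A $(G,\O_X)$-module is a quasi-coherent module $\M$ with a $G$-linearization
$a^*\M\cong p_2^*\M$.
For a submodule $\fn\subset\M$, the largest $(G,\O_X)$-submodule inside $\fn$
is denoted by $\fn^*$.
For a closed subscheme $Y$, the smallest $G$-stable closed subscheme
containing $Y$ is denoted by $Y^*$.
The \emph{orbit} of $y\in X$ is the set $a(p_2^{-1}(y))$.
The orbits form a partition of $X$.

\begin{lemma}\label{closure.lem}
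Let $X$ be locally noetherian, and $Y$ an integral closed subscheme with
generic point $y$.
If $p_2^{-1}(y)$ is quasi-compact, then the underlying set of $Y^*$ is the
closure of the orbit of $y$, and the generic points of its irreducible
components lie in that orbit.
\end{lemma}

\begin{proof}
The restriction $f:G\times\Spec\kappa(y)\to X$ of $a$ is a $G$-morphism.
It is quasi-compact and separated, since a group scheme over a field is
separated.
Hence its scheme theoretic image commutes with the flat base changes $a$ and
$p_2$, and so is $G$-stable.
As $f$ factors through every $G$-stable closed subscheme containing $y$, this
image is $Y^*$.
Each point of the scheme theoretic image of a quasi-compact morphism is a
specialization of a point of the set theoretic image \cite[Tag~02JQ]{Stacks}.
\end{proof}

\para\label{invariants.par}
For a module $M$ over a noetherian local ring $(R,\fm,k)$, put
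$\mu^i(M)=\dim_k\Ext^i_R(k,M)$ and $\beta_i(M)=\dim_k\Tor_i^R(k,M)$.
These are cardinal numbers, and vanish for $i<0$.

We write $H_n(A,B,W)$ for Andr\'e--Quillen homology \cite{Andre}.
We use its Jacobi--Zariski exact sequence, and its compatibility with flat
base change, localization and filtered limits; these hold for arbitrary rings.
Put $d_n(R)=\dim_kH_n(R,k,k)$.
Then $d_1(R)$ is the embedding dimension, and $d_2(R)$ is the number of
relations in a minimal Cohen presentation of the completion.
The \emph{complete intersection defect} and the \emph{embedding codimension}
are
\[
\cid R=d_2(R)-d_1(R)+\dim R,\qquad \ecodim R=d_2(R)-\cid R.
\]
The ring $R$ is regular if and only if $\ecodim R=0$.
Each of the following is equivalent to $R$ being a complete intersection:
$\cid R=0$; $d_3(R)=0$; $d_n(R)=0$ for all $n\geq3$ \cite[VI.27]{Andre}.

Given a local ring $A$ and an extension $\ell$ of its residue field $k$, put
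$D_n(A)=H_n(A,\ell,\ell)$.
Since $H_n(k,\ell,\ell)=0$ for $n\geq2$, we have
$D_n(A)=H_n(A,k,k)\otimes_k\ell$ for $n\geq2$.

\begin{definition}
A local ring $F$ is \emph{ind-c.i.}\ if it is the limit of a filtered
inductive system of noetherian complete intersection local rings
$(F_\lambda,\fn_\lambda)$ with flat local transition maps.
\end{definition}

In this case each $F_\lambda\to F$ is faithfully flat, every finitely
generated ideal of $F$ is extended from some $F_\lambda$, and $D_n(F)=0$ for
$n\geq3$.

\begin{lemma}\label{ind.lem}
If $F$ is ind-c.i., then so are the rings $F/\fn_\lambda F$, the localizations
of $F$ at prime ideals, and the strict henselization $F^{sh}$.
\end{lemma}

\begin{proof}
These operations commute with the limit and preserve flatness of the
transition maps.
The terms remain complete intersections by Avramov's theorem \cite{Av1}:
the target of a flat local map of noetherian local rings is a complete
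intersection if and only if the source and the closed fiber are, and the
property passes to localizations.
\end{proof}

\begin{lemma}\label{AQ.lem}
Let $A\to B$ be a flat local map of local rings whose closed fiber $F$ is
ind-c.i.
Then $D_n(A)\to D_n(B)$ is injective for $n=2$ and bijective for $n\geq3$.
\end{lemma}

\begin{proof}
By flat base change, $D_n(A)\cong H_n(B,F,\ell)$ for $n\geq2$.
Now use the exact sequence
$D_{n+1}(F)\to H_n(B,F,\ell)\to D_n(B)\to D_n(F)$.
\end{proof}

\para\label{Perrin.par}
Let $H$ be any group scheme over a field $k$.
Its identity component $H^0$ is a quasi-compact, geometrically irreducible
subgroup scheme, and $H^0\to H$ is a flat closed immersion
\cite[Tag~0B7R]{Stacks}.
Perrin's theorem says that a quasi-compact $k$-group scheme is a filtered
projective limit of $k$-group schemes of finite type, with affine faithfully
flat projections and transition maps; see \cite{Perrin} and
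\cite[VI$_A$, 6.5]{SGA3}.
The local rings of a $k$-group scheme of finite type are complete
intersections \cite[VII$_B$, 5.5.1]{SGA3}.

\begin{proposition}\label{group.prop}
For any point $z$ of any group scheme $H$ over a field $k$, the ring
$\O_{H,z}^{sh}$ is ind-c.i.
\end{proposition}

\begin{proof}
We may take $k$ separably closed.
Let $Z$ be the connected component of $z$, with its unique structure of a flat
closed subscheme \cite[Tag~04PX]{Stacks}, so that $\O_{Z,z}=\O_{H,z}$.
Put $K=\kappa(z)$.
As $Z$ is geometrically connected, $Z_K$ is the connected component of $H_K$
through the rational point $z$.
Thus $Z_K=zH^0_K$.
In particular $H^0$ acts on $Z$ from the right, and $Z_K\cong H^0_K$
equivariantly.

Write $H^0=\varprojlim H_\lambda$ as in (\ref{Perrin.par}), and put
$N_\lambda=\Ker(H^0\to H_\lambda)$.
Let $U=\Spec A$ be an affine neighborhood of $z$ in $Z$.
For large $\lambda$, $U_K$ is the inverse image of an affine open subset
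$U_\lambda$ of $(H_\lambda)_K$ \cite[Tags~01Z4, 01Z6]{Stacks}.
Then $U$ is $N_\lambda$-stable, and $U_K\to U_\lambda$ is an fpqc
$N_\lambda$-torsor.
Invariants commute with field extension, so $A_\lambda:=A^{N_\lambda}$
satisfies $K\otimes_kA_\lambda=\Gamma(U_\lambda,\O)$.
By descent from $K$ to $k$, the $A_\lambda$ are of finite type over $k$ and
locally complete intersections, the inclusions between them are flat, and
their union is $A$.
Hence $\O_{H,z}$ is ind-c.i., and Lemma~\ref{ind.lem} applies.
\end{proof}

\section{Local rings with a common flat extension}

In this section, $(R,\fm,k)$ and $(R',\fm',k')$ are noetherian local rings, and
$R\to B\leftarrow R'$ are flat local maps into a local ring $B$, which need not
be noetherian.
We assume that $F:=B/\fm B$ and $F':=B/\fm'B$ are ind-c.i.
Localizing $B$ at a prime containing $\fm B+\fm'B$ preserves these assumptions.

\begin{lemma}\label{cut.lem}
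After such a localization, there exist a finitely generated ideal
$\fb\supset\fm B+\fm'B$ of $B$, flat local maps $E\to F$ and $E'\to F'$ from
noetherian complete intersection local rings, and ideals $\fa\subset E$ and
$\fa'\subset E'$, such that
\[
\fa F=\fb F,\qquad \fa'F'=\fb F',
\]
and $E/\fa$ and $E'/\fa'$ are nonzero artinian complete intersections.
\end{lemma}

\begin{proof}
Write $F=\varinjlim F_\lambda$.
The proper ideal $\fm'F$ is finitely generated, so it lies in some
$\fn_\lambda F$.
Put $E=F_\lambda$ and $\fa=\fn_\lambda$, and let $\fb$ be the inverse image of
$\fa F$ in $B$.
Localize $B$ at a minimal prime of $\fb$.
The map $E\to F$ remains flat and local.
By Lemma~\ref{ind.lem}, the zero-dimensional ring $C:=B/\fb$ is ind-c.i.

Write the localized $F'$ as $\varinjlim F'_\mu$.
As $\fb$ is finitely generated, $\fb F'=\fa'F'$ for an ideal $\fa'$ of some
$E'=F'_\mu$.
The map $E'/\fa'\to C$ is flat and local, so $E'/\fa'$ is artinian by going
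down.
Its closed fiber $F'/\fn'_\mu F'$ is ind-c.i.
Lemma~\ref{AQ.lem} gives $D_3(E'/\fa')\cong D_3(C)=0$, and so $E'/\fa'$ is a
complete intersection.
\end{proof}

\begin{theorem}\label{local.thm}
Put $\delta=\dim R-\dim R'$.
Let $M$ be an $R$-module and $M'$ an $R'$-module with
$B\otimes_RM\cong B\otimes_{R'}M'$.
\begin{description}
\item[(i)] For every integer $i$, we have $\mu^{i+\delta}(M)=\mu^i(M')$ and
$\beta_i(M)=\beta_i(M')$.
Moreover, $H_\fm^{i+\delta}(M)=0$ if and only if $H^i_{\fm'}(M')=0$.
\item[(ii)] $\cid R=\cid R'$, and $d_n(R)=d_n(R')$ for $n\geq3$.
\item[(iii)] If $M$ is finitely generated, then so is $M'$.
In this case they have the same G-dimension, and if one is torsionless or
reflexive, so is the other.
\item[(iv)] If $\dim F=0$, then $\delta\geq0$.
\end{description}
\end{theorem}

\begin{proof}
Localize $B$ and choose data as in Lemma~\ref{cut.lem}.
Put $C=B/\fb$, $h=\dim E$ and $h'=\dim E'$, and let $\ell$ be the residue field
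of $B$.
We compute three invariants of $\fb$ from the side of $R$.
We use only the conclusion of the lemma, which is symmetric, so the same
formulas hold from the side of $R'$.

\emph{Local cohomology.}
For a finitely generated ideal of $B$ we use \v Cech cohomology, which depends
only on the radical.
Let $t=(t_1,\dots,t_h)$ be elements of $B$ lifting the image in $F$ of a system
of parameters of $E$.
Then $\fb$ and $\fm B+(t)$ have the same radical.
As $E$ is Cohen--Macaulay and $E\to F$ is faithfully flat, $H^q_t(F)$ is nonzero
exactly for $q=h$.
By induction on length and passage to the limit,
$H^q_t(B\otimes_RN)=0$ for $q\neq h$ and every $\fm$-power torsion module $N$.
So $N\mapsto H^h_t(B\otimes_RN)$ is exact on such modules.
It is nonzero on $k$, and hence on every $N\neq0$.
The spectral sequence of the double \v Cech complex gives
\[
H^{j+h}_\fb(B\otimes_RM)\cong H^h_t(B\otimes_RH^j_\fm(M)),
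\]
and this is zero if and only if $H^j_\fm(M)=0$.
Taking $M=R$, $M'=R'$ and the largest nonvanishing degree, we obtain
\begin{equation}\label{dim.eq}
\dim R+h=\dim R'+h'.
\end{equation}
Thus $\delta=h'-h$, and the last assertion of {\bf(i)} follows.
If $\dim F=0$, then $h=0$ by going down, which proves {\bf(iv)}.

\emph{Bass numbers.}
Both $E$ and the artinian ring $E/\fa$ are Gorenstein.
So $\Ext^q_E(E/\fa,E)$ is isomorphic to $E/\fa$ for $q=h$, and vanishes
otherwise.
By flat base change from the noetherian ring $E$, for any cardinal $c$ we have
$\Ext^h_F(C,F^{(c)})\cong C^{(c)}$, and $\Ext^q_F(C,F^{(c)})=0$ for $q\neq h$.
By flat base change from $R$,
\[
\Ext^j_B(F,B\otimes_RM)\cong B\otimes_R\Ext^j_R(k,M)\cong F^{(\mu^j(M))}.
\]
Hence the spectral sequence
\[
\Ext^q_F(C,\Ext^j_B(F,B\otimes_RM))\Longrightarrow\Ext_B^{q+j}(C,B\otimes_RM)
\]
collapses, and $\Ext^n_B(C,B\otimes_RM)$ is a free $C$-module of rank
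$\mu^{n-h}(M)$.
Therefore $\mu^{n-h}(M)=\mu^{n-h'}(M')$.
Since $\beta_i(M)$ is the dimension of $\Tor_i^B(\ell,B\otimes_RM)$, the proof
of {\bf(i)} is complete.

\emph{The defect.}
For a surjection $P\to Q$ of local rings with residue field contained in $\ell$,
put
\[
\chi(P,Q)=\dim_\ell H_1(P,Q,\ell)-\dim_\ell H_2(P,Q,\ell)
\]
when both dimensions are finite.
The Jacobi--Zariski sequence for $B\to F\to C$ reads
\begin{multline*}
H_2(B,F,\ell)\to H_2(B,C,\ell)\to H_2(F,C,\ell)\\
\to H_1(B,F,\ell)\to H_1(B,C,\ell)\to H_1(F,C,\ell)\to0.
\end{multline*}
The first map is injective, because its composite with
$H_2(B,C,\ell)\to D_2(B)$ is injective by the proof of Lemma~\ref{AQ.lem}.
By flat base change, $\chi(B,F)=d_1(R)-d_2(R)=\dim R-\cid R$, and
$\chi(F,C)=\chi(E,E/\fa)$.
As $d_3(E/\fa)=0$, the Jacobi--Zariski sequence for $E$, $E/\fa$ and their
residue field gives
\[
\chi(E,E/\fa)=(d_1-d_2)(E)-(d_1-d_2)(E/\fa)=h.
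\]
Thus $\chi(B,C)=\dim R+h-\cid R$.
By symmetry and (\ref{dim.eq}), $\cid R=\cid R'$.
The rest of {\bf(ii)} follows from Lemma~\ref{AQ.lem}.

It remains to prove {\bf(iii)}.
Finite generation descends along faithfully flat maps.
For a finitely generated $R$-module $L$, the modules $\Ext^i_R(L,R)$ and
$\Ext^i_R(\Hom_R(L,R),R)$ and the biduality map commute with $B\otimes_R-$.
So whether $L$ is torsionless, reflexive or totally reflexive can be read off
from $B\otimes_RL$.
By Schanuel's lemma, the $n$th syzygies of $M$ and $M'$ become isomorphic over
$B$ after adding finite free summands.
Finally, a module has G-dimension at most $n$ if and only if its $n$th syzygy
is totally reflexive.
\end{proof}

\section{Matijevic--Roberts type theorem}

We return to the $G$-scheme $X$.
No finiteness condition is imposed on $G$ unless it is stated.

\begin{theorem}\label{orbit.thm}
Let $x$ and $y$ be points of one orbit whose local rings are noetherian, and
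put $\delta=\dim\O_{X,y}-\dim\O_{X,x}$.
Let $\M$ be a $(G,\O_X)$-module.
\begin{description}
\item[(i)] For every integer $i$, we have $\mu^{i+\delta}(\M_y)=\mu^i(\M_x)$
and $\beta_i(\M_y)=\beta_i(\M_x)$.
Moreover, $H^{i+\delta}_{\fm_y}(\M_y)=0$ if and only if
$H^i_{\fm_x}(\M_x)=0$.
\item[(ii)] $\cid\O_{X,y}=\cid\O_{X,x}$, and $d_n(\O_{X,y})=d_n(\O_{X,x})$ for
$n\geq3$.
\item[(iii)] If $\M_y$ is finitely generated, then so is $\M_x$.
In this case they have the same G-dimension, and if one is torsionless or
reflexive, so is the other.
\end{description}
\end{theorem}

\begin{proof}
Choose $z\in G\times X$ with $p_2(z)=y$ and $a(z)=x$, and put
$B=\O^{sh}_{G\times X,z}$.
The morphisms $p_2$ and $a$ induce flat local maps
$\O_{X,y}\to B\leftarrow\O_{X,x}$.
Their closed fibers are strict henselizations of local rings of group schemes
over fields, so they are ind-c.i.\ by Proposition~\ref{group.prop}.
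The linearization identifies the extensions of $\M_y$ and $\M_x$ to $B$.
Apply Theorem~\ref{local.thm}.
\end{proof}

\para Let $X$ be locally noetherian.
For an orbit $\Omega$, let $\Omega^\circ$ be the set of points $x\in\Omega$
at which $\dim\O_{X,x}$ takes its least value on $\Omega$.

\begin{lemma}\label{generic.lem}
Every point of $\Omega$ is a specialization of a point of $\Omega^\circ$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $y\in\Omega^\circ$, and choose $z\in p_2^{-1}(y)$ with
$a(z)=x$.
Let $\zeta$ be the generic point of an irreducible component of $p_2^{-1}(y)$
through $z$.
Then $a(\zeta)\in\Omega$ specializes to $x$.
Apply Theorem~\ref{local.thm} {\bf(iv)} to $B=\O^{sh}_{G\times X,\zeta}$.
It gives $\dim\O_{X,a(\zeta)}\leq\dim\O_{X,y}$, so $a(\zeta)\in\Omega^\circ$.
\end{proof}

\begin{corollary}\label{MR.cor}
Let $X$ be locally noetherian, $\M$ a coherent $(G,\O_X)$-module, and $Y$ an
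integral closed subscheme with generic point $y$.
Assume that $p_2^{-1}(y)$ is quasi-compact.
Let $\eta$ be the generic point of any irreducible component of $Y^*$.
Then $\delta:=\dim\O_{X,y}-\dim\O_{X,\eta}\geq0$, and the conclusions of
{\rm Theorem~\ref{orbit.thm}} hold with $x=\eta$.
In particular:
\begin{description}
\item[(i)] $\M_y=0$ if and only if $\M_\eta=0$.
If they are nonzero, then
\[
\depth\M_y-\depth\M_\eta=\dim\M_y-\dim\M_\eta=\delta,
\]
and they have the same type, projective dimension and G-dimension.
\item[(ii)] $\M_y$ is Cohen--Macaulay, maximal Cohen--Macaulay, of finite
injective dimension, torsionless, or reflexive if and only if $\M_\eta$ has
the same property.
\item[(iii)] $\O_{X,y}$ is Cohen--Macaulay, Gorenstein, or a complete
intersection if and only if $\O_{X,\eta}$ has the same property.
\end{description}
\end{corollary}

\begin{proof}
By Lemma~\ref{closure.lem}, $\eta$ lies in the orbit $\Omega$ of $y$ and has no
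proper generization in $\Omega$.
So $\eta\in\Omega^\circ$ by Lemma~\ref{generic.lem}, and $\delta\geq0$.
Depth and dimension are the first and last degrees of nonzero local
cohomology.
Type and injective dimension are determined by the Bass numbers, and
projective dimension by the Betti numbers.
So everything follows from Theorem~\ref{orbit.thm}.
\end{proof}

The next example shows that \cite[Theorem~7.2]{HM} is false for group schemes
of infinite type, even if no condition is put on the fibers of the two flat
maps.

\begin{example}\label{nocover.ex}
For every prime $p$, there are a commutative affine group scheme $G$ over
$k=\mathbb F_p(u)$, an artinian $G$-scheme $X$, and points $y$ and $\eta$ as in
Corollary~\ref{MR.cor}, with the following property.
There is no noetherian local ring $A$ with flat local maps
$\varphi:\O_{X,y}\to A$ and $\psi:\O_{X,\eta}\to A$ such that
$A\otimes_\varphi\L_y\cong A\otimes_\psi\L_\eta$ for all coherent
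$(G,\O_X)$-modules $\L$.
\end{example}

\begin{proof}[Construction]
Give $k[s^{1/p^\infty}]$ the Hopf algebra structure in which all $s^{1/p^n}$ are
primitive, and put $G=\Spec k[s^{1/p^\infty}]/(s^p-u^{p-1}s)$.
Let
\[
\Lambda_0=\mathbb F_p(t)[\varepsilon]/(\varepsilon^2),\qquad
\Lambda=\Lambda_0[v,w]/(v,w)^2,
\]
regarded as $k$-algebras by $u\mapsto t^p+\varepsilon$.
By translation,
\[
X=\Spec\Lambda[s^{1/p^\infty}]/((s-t)^p-u^{p-1}(s-t))
\]
is a $G$-torsor over $\Lambda$.
It is the disjoint union of the spectra of the flat $\Lambda$-algebras
$R_i=\Lambda[s^{1/p^\infty}]/(s-t-iu)$, $i\in\mathbb F_p$.
As $t+it^p$ is not a $p$th power in $\mathbb F_p(t)$, the ring
$R_i/(\varepsilon,v,w)$ is a field.
So $R_i$ is artinian local.
The $p$ points of $X$ form one orbit.
Let $y$ and $\eta$ be the points of $\Spec R_0$ and $\Spec R_1$.

Suppose that $A$ exists.
For an ideal $I$ of $\Lambda$, take $\L=\O_X/I\O_X$.
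Comparing annihilators gives $\varphi(I)A=\psi(I)A$.
Let $\fa$ be this ideal for $I=(v,w)$, and put $\bar A=A/\fa$.
By flatness, $\fa$ is a free $\bar A$-module with basis $\varphi(v),\varphi(w)$.
Taking $I=(v)$, $(w)$ and $(v+cw)$ with $c\in\Lambda_0$, we find units
$\alpha,\beta,\gamma_c$ of $\bar A$ with $\psi(v)=\alpha\varphi(v)$,
$\psi(w)=\beta\varphi(w)$, and
\[
\psi(v)+\psi(c)\psi(w)=\gamma_c(\varphi(v)+\varphi(c)\varphi(w)).
\]
Hence $\gamma_c=\alpha$ and $\beta\psi(c)=\alpha\varphi(c)$ in $\bar A$.
The case $c=1$ gives $\alpha=\beta$.
So $\varphi$ and $\psi$ induce the same map $\Lambda_0\to\bar A$, which is
injective because it is faithfully flat.

In $\bar A$, both $t$ and $t+u=t+t^p+\varepsilon$ are $p^n$th powers for all $n$,
since they are so in $R_0$ and $R_1$ respectively.
Hence the nonunit $\varepsilon$ is a $p^n$th power for all $n$.
By Krull's intersection theorem it is zero in $\bar A$, a contradiction.
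\end{proof}

\begin{example}
Quasi-compactness is needed in Corollary~\ref{MR.cor}.
For $i\in\mathbb Z$, let $A_i$ be a copy of
$\mathbb C[s^4,s^3t,st^3,t^4]$, with irrelevant ideal $P_i$.
Localize $\bigotimes_iA_i$ at the complement of the union of the ideals
generated by the $P_i$.
By Hochster \cite[Proposition~1]{Hochster}, the result $A$ is a noetherian
domain with maximal ideals $P_iA$.
Their intersection is zero, and $A$ is not Cohen--Macaulay at any of them.
The constant group scheme $\mathbb Z$ acts by shifting the index, and
$(P_0A)^*=0$.
So for $y=P_0A$, the ring $\O_{X,\eta}$ is a field, while $\O_{X,y}$ is not
Cohen--Macaulay.
\end{example}

\begin{example}
Flatness of $p_2$ is needed as well.
Over a discrete valuation ring $(V,\pi)$, let $G\subset(\mathbb Z/2)_V$ be the
union of the unit section and the special fiber.
It acts on $\Spec V[t]/(t^2)\sqcup\Spec V[t]/(t^2,\pi t)$ by exchanging the
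two special fibers.
The two closed points form an orbit.
One local ring is a complete intersection, and the other is not
Cohen--Macaulay.
\end{example}

\section{$G$-primary submodules}

In this section, $X$ is noetherian and $G$ need not be quasi-compact.
All modules and ideals are coherent.
We fix $(G,\O_X)$-modules $\N\subset\M$, and identify prime ideals of $\O_X$
with points of $X$.

\para We recall the definitions of \cite[section~5]{HM}.
The submodule $\N$ is \emph{$G$-primary} if $\N\neq\M$ and the following holds:
whenever $\I\L\subset\N$ for a $G$-ideal $\I$ and a $(G,\O_X)$-submodule
$\L\not\subset\N$, we have $\I\subset\sqrt{\N:\M}$.
A decomposition $\N=\M_1\cap\dots\cap\M_s$ into $G$-primary submodules is
\emph{minimal} if it is irredundant and the $G$-radicals
$(\sqrt{\M_l:\M})^*$ are distinct.
Such a decomposition always exists \cite[Lemma~5.11]{HM}, and these $G$-radicals
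are the \emph{$G$-associated $G$-primes} of $\M/\N$.
An ordinary primary decomposition is minimal if its components correspond
bijectively to the points of $\Ass(\M/\N)$.

\begin{lemma}\label{ass.lem}
Let $\Omega$ be an orbit which meets $\Ass\M$, and $Z$ its closure.
\begin{description}
\item[(i)] $\Ass\M\cap\Omega=\Omega^\circ$, and this is the set of generic
points of the irreducible components of $Z$.
\item[(ii)] The sections of $\M$ supported in $Z$ form a $(G,\O_X)$-submodule.
\end{description}
\end{lemma}

\begin{proof}
{\bf(i)} Let $x\in\Ass\M\cap\Omega$, so that $\depth\M_x=0$.
By Theorem~\ref{orbit.thm}, every $y\in\Omega$ satisfies
$\depth\M_y=\dim\O_{X,y}-\dim\O_{X,x}$.
As depth is nonnegative, $x\in\Omega^\circ$.
The same formula shows that $y\in\Ass\M$ exactly when $y\in\Omega^\circ$.
In particular $\Omega^\circ$ is finite.
By Lemma~\ref{generic.lem}, $Z$ is the union of the closures of its points.
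There are no specializations among these points, as they have the same
codimension.

{\bf(ii)} Let $z\in G\times X$ with $p_2(z)\in Z$.
By {\bf(i)} and going down, $z$ has a generization $z'$ with
$p_2(z')\in\Omega$.
Then $a(z')\in\Omega$, and so $a(z)\in Z$.
By symmetry, $a^{-1}(Z)=p_2^{-1}(Z)$ as sets.
Let $\I$ be the reduced ideal of $Z$.
The ideals $a^*\I$ and $p_2^*\I$ are of finite type and have the same radical,
so locally each contains a power of the other.
The submodule in question is $\bigcup_n(0:_\M\I^n)$, and its formation commutes
with flat pullback.
So its two pullbacks correspond under the linearization.
\end{proof}

\begin{proposition}\label{primary.prop}
The submodule $\N$ is $G$-primary if and only if $\Ass(\M/\N)=\Omega^\circ$
for some orbit $\Omega$.
In particular, if $\N$ is $G$-primary, then $\M/\N$ has no embedded primes.
\end{proposition}

\begin{proof}
We may assume that $\N=0$.
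Suppose that $0$ is $G$-primary.
Let $x\in\Ass\M$, let $\Omega$ be its orbit, and let $Z$ be the closure of
$\Omega$.
The submodule $\L$ of Lemma~\ref{ass.lem} {\bf(ii)} is nonzero, and
$\ann\L$ is a $G$-ideal.
Hence $\ann\L\subset\sqrt{\ann\M}$, and so $\Supp\M=\Supp\L=Z$.
By Lemma~\ref{ass.lem} {\bf(i)}, $x$ is a generic point of $\Supp\M$.
As $x$ was arbitrary, $\Ass\M=\Omega^\circ$.

Conversely, suppose that $\Ass\M=\Omega^\circ$.
By Lemma~\ref{ass.lem} {\bf(i)}, every nonzero $(G,\O_X)$-submodule $\L$ has
$\Ass\L=\Omega^\circ$, and hence $\Supp\L=\Supp\M$.
So $\I\L=0$ implies $\I\subset\sqrt{\ann\M}$.
\end{proof}

\begin{theorem}\label{primary.thm}
Let $\N=\M_1\cap\dots\cap\M_s$ be a minimal $G$-primary decomposition, and for
each $l$ let $\M_l=\bigcap_j\fm_{l,j}$ be a minimal primary decomposition.
\begin{description}
\item[(i)] $\N=\bigcap_{l,j}\fm_{l,j}$ is a minimal primary decomposition.
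\item[(ii)] The sets $\Ass(\M/\M_l)$ are pairwise disjoint, and are exactly the
nonempty intersections of $\Ass(\M/\N)$ with orbits.
\item[(iii)] $\fm_{l,j}^*=\M_l$ for all $l$ and $j$.
The $G$-associated $G$-primes of $\M/\N$ are the ideals $\fp^*$ with
$\fp\in\Ass(\M/\N)$.
\end{description}
\end{theorem}

\begin{proof}
By Proposition~\ref{primary.prop}, $\Ass(\M/\M_l)=\Omega_l^\circ$ for some orbit
$\Omega_l$.
This orbit determines $\Supp(\M/\M_l)$, and hence the $G$-radical of $\M_l:\M$.
So the $\Omega_l$ are distinct.
Since $\M/\N$ embeds in $\bigoplus_l\M/\M_l$, we have
$\Ass(\M/\N)\subset\coprod_l\Omega_l^\circ$.
On the other hand, $(\bigcap_{i\neq l}\M_i)/\N$ is nonzero and embeds in both
$\M/\N$ and $\M/\M_l$.
So $\Ass(\M/\N)$ meets $\Omega_l$, and contains $\Omega_l^\circ$ by
Lemma~\ref{ass.lem}.
This proves {\bf(i)} and {\bf(ii)}.

The $(G,\O_X)$-module $\fm_{l,j}^*/\M_l$ embeds in
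$\bigoplus_{i\neq j}\M/\fm_{l,i}$.
Its associated points therefore form a proper subset of $\Omega_l^\circ$.
By Lemma~\ref{ass.lem}, it is zero.
Finally, if $\fm$ is $\fp$-primary, then the $G$-radical of $\fm^*:\M$ is
$\fp^*$ by \cite[Lemma~5.8]{HM}, which requires no finiteness of $G$.
This proves {\bf(iii)}.
\end{proof}

\section{Regularity}

In this section, $G$ is flat over $S$.
A \emph{test ring} is a local ring $T$ of length two with algebraically closed
residue field $\ell$, together with a morphism $\Spec T\to S$.
Points of $G$ are always taken over $S$.

\begin{lemma}\label{lift.lem}
Let $\ell$ be an algebraically closed field over $S$, and let $g\in G(\ell)$ lie
over $s\in S$.
Then $g$ lifts to every test ring with residue field $\ell$ if and only if
$D_1(\O_{S,s})\to D_1(\O_{G,g})$ is injective.
\end{lemma}

\begin{proof}
The dual of $D_1(A)$ is $H^1(A,\ell,\ell)$, which classifies the square-zero
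extensions $0\to\ell\to T\to\ell\to0$ of $A$-algebras \cite[XVI]{Andre}.
Both conditions say that every such extension of $\O_{S,s}$-algebras comes from
an extension of $\O_{G,g}$-algebras.
\end{proof}

\para\label{forms.par}
Let $V$ be a test ring or a discrete valuation ring, with maximal ideal $\pi V$
and residue field $\ell$, and put $T=V/\pi^2V$.
Let $(A,\fn)$ be a local $V$-algebra with residue field $\ell$.
Then $V$-algebra maps $\phi:A\to T$ correspond bijectively to linear forms
$\lambda:\fn/\fn^2\to\ell$ with $\lambda(\pi)=1$, by the rule
$\phi(b)=\lambda(b)\pi$ for $b\in\fn$.
Indeed, given $\lambda$, its kernel in $\fn$ is an ideal, and the quotient of $A$
by this ideal is $T$.

\begin{lemma}\label{scheme.lem}
Let $(V,\pi)$ be a discrete valuation ring with algebraically closed residue
field $\ell$, and $G$ a flat $V$-group scheme of finite type.
Let $A$ be a noetherian henselian local $V$-algebra with residue field $\ell$.
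Then every fppf $G$-torsor $P$ over $A$ is a scheme.
\end{lemma}

\begin{proof}
We know that $P$ is an algebraic space.
Put $\bar A=A/\pi A$ and $d=\dim G_\ell$.
There is an infinitesimal normal subgroup $N$ of $G_\ell$ with $G_\ell/N$ smooth
\cite[VII$_A$, 8.3]{SGA3}; in characteristic zero, take $N$ trivial.
The space $N\backslash P_{\bar A}$ is smooth of relative dimension $d$ over the
strictly henselian ring $\bar A$, so it has a section.
The inverse image $Z\subset P_{\bar A}$ of this section is an $N$-torsor over
$\bar A$, and is locally defined by $d$ equations.

Choose an \'etale morphism $W\to P$ from a scheme, with an $\ell$-point $w$ over
the closed point of $Z$.
Lift the $d$ equations to $\O_{W,w}$, and let $A'$ be the quotient ring.
The equations form a system of parameters of the Cohen--Macaulay closed fiber
of $\O_{W,w}$ over $A$.
So $A'$ is flat over $A$ \cite[Corollary to Theorem~22.5]{Matsumura}.
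It is finite over $A$, being a local ring of a quasi-finite scheme at a point
over the closed point of the henselian ring $A$.
As $Z$ is strictly henselian, $\Spec A'/\pi A'=Z$.

Thus $P_{A'}\cong G_{A'}$ is a scheme, and is a finite flat cover of $P$.
Over $\pi=0$ the fibers of this cover are single points, because
$Z\to\Spec\bar A$ is radicial.
Each other fiber is a finite subset of $G_{A'[1/\pi]}$.
This scheme is quasi-projective over $A'[1/\pi]$, since the generic fiber of $G$
is an algebraic group over a field.
So every fiber lies in an affine open subset of $P_{A'}$.
A finite flat equivalence relation with this property has a scheme as its
quotient \cite[V, 4.1]{SGA3}.
\end{proof}

\begin{theorem}\label{regular.thm}
Consider the following conditions on the flat $S$-group scheme $G$.
\begin{description}
\item[(a)] $G(T)\to G(\ell)$ is surjective for every test ring $T$.
\item[(b)] For every locally noetherian $G$-scheme $X$, the function
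$x\mapsto\ecodim\O_{X,x}$ is constant on each orbit.
\item[(c)] Let $X$ be any noetherian $G$-scheme, $Y$ an integral closed subscheme
with generic point $y$, and $\eta$ the generic point of an irreducible component
of $Y^*$.
If $\O_{X,\eta}$ is regular, then so is $\O_{X,y}$.
\end{description}
Then {\bf(a)} implies {\bf(b)}, and {\bf(b)} implies {\bf(c)} if $G$ is
quasi-compact over $S$.
If $G$ is of finite type, then {\bf(a)} and {\bf(b)} are equivalent.
All three conditions are equivalent if $S$ is regular and $G$ is of finite
type, or if $S$ is the spectrum of a field and $G$ is quasi-compact.
\end{theorem}

\begin{proof}
{\bf(a)$\Rightarrow$(b)}
Let $z\in G\times X$ have images $g\in G$ and $s\in S$.
Put $R=\O_{X,p_2(z)}$, $R'=\O_{X,a(z)}$, $B=\O_{G\times X,z}$,
$E=\O_{G,g}$ and $\Lambda=\O_{S,s}$.
Let $\ell$ be an algebraic closure of $\kappa(z)$.
By Theorem~\ref{orbit.thm} {\bf(ii)} and (\ref{invariants.par}), it suffices to
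prove $d_2(R)=d_2(R')$.

The ring $B$ is a localization of $E\otimes_\Lambda R$, and $E$ is flat over
$\Lambda$.
So there is a commutative diagram with exact rows
\[
\begin{array}{ccccc}
D_2(\Lambda)&\to&D_2(E)&\xrightarrow{\ \partial\ }&H_1(\Lambda,E,\ell)\\
\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
D_2(R)&\to&D_2(B)&\to&H_1(R,B,\ell).
\end{array}
\]
By {\bf(a)} and Lemma~\ref{lift.lem}, $\partial$ is surjective.
The map $D_2(R)\to D_2(B)$ is injective, since its composite with
$D_2(B)\to D_2(B^{sh})$ is injective by Lemma~\ref{AQ.lem} and
Proposition~\ref{group.prop}.
Let $U$ and $U_0$ be the images of $D_2(E)$ and $D_2(\Lambda)$ in $D_2(B)$.
The diagram shows that $D_2(R)+U=D_2(B)$ and $D_2(R)\cap U=U_0$.
Hence
\[
d_2(R)=\dim_\ell U_0+\dim_\ell(D_2(B)/U).
\]
The automorphism $(g,x)\mapsto(g,gx)$ of $G\times X$ shows that $B$ is also a
localization of $E\otimes_\Lambda R'$, with the same map $E\to B$.
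So $d_2(R')$ is given by the same expression.

{\bf(b)$\Rightarrow$(c)} for quasi-compact $G$ follows from
Lemma~\ref{closure.lem}.

{\bf(b)$\Rightarrow$(a)} for $G$ of finite type.
Let $T$ be a test ring with maximal ideal $\pi T$, and put $X=G_T$.
The points $g\in G(\ell)$ of $X$ lie in one orbit, and the rings
$\O_{X,g}/\pi\O_{X,g}$ are all isomorphic by translation.
So {\bf(b)} says that either $\pi\notin\fm_g^2$ for all $g$, or
$\pi\in\fm_g^2$ for all $g$.
By (\ref{forms.par}), $\pi\notin\fm_g^2$ if and only if $g$ lifts to $T$.
Since the unit element lifts, every $g$ does.

{\bf(c)$\Rightarrow$(a)} for $S$ regular and $G$ of finite type.
Suppose that $g\in G(\ell)$ does not lift to a test ring $T$ lying over $s\in S$.
By \cite[Theorem~1.1]{AFH}, the map $\O_{S,s}\to T$ is the composite of a flat
local map $\O_{S,s}\to Q$ with regular closed fiber and a surjection $Q\to T$.
The noetherian local ring $Q$ is regular.
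The kernel of $Q\to T$ contains all but one member of a regular system of
parameters.
Dividing by these, we obtain a discrete valuation ring $(V,\pi)$ over $S$ with
$V/\pi^2V=T$.
A $G_V$-scheme is a $G$-scheme with the same orbits, so we may assume that
$S=\Spec V$.

By Artin's theorem, the classifying stack $BG$ is algebraic
\cite[Tag~06FI]{Stacks}.
Choose a smooth surjection $W\to BG$ from a scheme.
Then $P_0=W\times_{BG}S$ is a $G$-torsor over $W$, and is smooth and surjective
over $S$.
Choose $t\in P_0(\ell)$ and a lift $\tau\in P_0(T)$.
Let $(A,\fm)$ be the henselization of $W$ at the image of $t$, and put
$P=P_0\times_W\Spec A$.
By Lemma~\ref{scheme.lem}, $P$ is a noetherian scheme.
We regard $t$ and $\tau$ as points of $P$.
The local rings of $P$ at $t$ and $gt$ are regular, because $P_0$ is smooth over
$V$.

By (\ref{forms.par}), the map $A\to T$ induced by $\tau$ corresponds to a linear
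form $\lambda$ on $\fm/\fm^2$.
This form factors through $\fm_t/\fm_t^2$.
We claim that it does not vanish on
\[
K=\Ker(\fm/\fm^2\to\fm_{gt}/\fm_{gt}^2).
\]
Otherwise $\lambda$ would extend to $\fm_{gt}/\fm_{gt}^2$.
This would give a lift $\tau'\in P(T)$ of $gt$ with the same image in $\Spec A$
as $\tau$.
As $P$ is a torsor, $\tau'=\tilde g\tau$ for some $\tilde g\in G(T)$, and
$\tilde g$ would lift $g$.
This proves the claim.

Choose $f\in\fm$ whose class lies in $K$ and satisfies $\lambda(f)\neq0$.
Then $f\notin\fm_t^2$ and $f\in\fm_{gt}^2$.
Also $f\neq0$ in $\O_{P,gt}$, by faithful flatness.
So the $G$-scheme $X=P\times_A\Spec A/fA$ is regular at $t$ and is not regular at
$y:=gt$.
The orbit of $y$ is the closed fiber of $P$, and this is the underlying set of
$Y^*$ by Lemma~\ref{closure.lem}.
Let $\eta$ be the generic point of its irreducible component through $t$.
Then $\O_{X,\eta}$ is a localization of $\O_{X,t}$, and hence is regular.
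So {\bf(c)} fails.

{\bf(c)$\Rightarrow$(a)} for $G$ quasi-compact over a field $k$.
Write $G=\varprojlim G_i$ as in (\ref{Perrin.par}).
Suppose that {\bf(a)} fails at $g$.
By Lemma~\ref{lift.lem}, a nonzero element of $D_1(k)$ maps to zero in
$D_1(\O_{G,g})=\varinjlim D_1(\O_{G_i,g_i})$.
So {\bf(a)} fails for some $G_i$, and the previous step gives a $G_i$-scheme
violating {\bf(c)}.
Let $G$ act on it through the faithfully flat map $G\to G_i$.
The orbits are unchanged, so {\bf(c)} fails for $G$ by Lemma~\ref{closure.lem}.
\end{proof}

\begin{example}\label{lift.ex}
Condition {\bf(a)} is clear for smooth $G$.
It also holds in the following cases.
\begin{description}
\item[(i)] $G$ is the base change of any group scheme over a perfect field $k$.
Indeed, $T\to\ell$ has a $k$-algebra section.
\item[(ii)] $G=\Spec\O_S[\Gamma]$ for any abelian group $\Gamma$.
Indeed, $T^\times\to\ell^\times$ has a section, given by a coefficient field or
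by Teichm\"uller representatives.
\item[(iii)] $S$ has characteristic $p$, and $G$ is the pullback of any flat group
scheme $G_0$ by the absolute Frobenius of $S$.
Indeed, the Frobenius of $T$ factors as $T\to\ell\xrightarrow{\sigma}T$.
If $g:\O_{G_0,g}\to\ell$ is a point of $G$, then
$\sigma\circ\mathrm{Fr}_\ell^{-1}\circ g$ lifts it.
\end{description}
On the other hand, {\bf(a)} fails for the subgroup $u^p=cv^p$ of $\mathbb G_a^2$
over a field $k$ of characteristic $p$ with $c\in k\setminus k^p$.
It also fails for the subgroup $u^p=\pi v$ of $\mathbb G_a^2$ over
$\mathbb F_p[[\pi]]$, although the residue field is perfect.
In both cases $X=G$ is singular at the origin and regular at the generic point
of its orbit.
\end{example}

\begin{corollary}
Let $A$ be a noetherian ring graded by an arbitrary abelian group, $P$ a prime
ideal, and $\fq$ any minimal prime of $P^*$.
Then $A_P$ and $A_\fq$ have the same complete intersection defect and the same
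embedding codimension.
In particular, $A_P$ is a complete intersection, or is regular, if and only if
$A_\fq$ has the same property.
\end{corollary}

\begin{proof}
By Lemma~\ref{closure.lem}, $P$ and $\fq$ lie in one orbit of the associated
diagonalizable group scheme over $\mathbb Z$.
Apply Theorem~\ref{orbit.thm}, Theorem~\ref{regular.thm} and
Example~\ref{lift.ex} {\bf(ii)}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM}
S. Alvite, N. G. Barral and J. Majadas,
Formally regular rings and descent of regularity, arXiv:2207.04450.

\bibitem{Andre}
M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Springer, 1974.

\bibitem{Av1}
L. L. Avramov, Flat morphisms of complete intersections,
\emph{Soviet Math. Dokl.} \textbf{16} (1975), 1413--1417.

\bibitem{Av2}
L. L. Avramov, Homology of local flat extensions and complete intersection
defects, \emph{Math. Ann.} \textbf{228} (1977), 27--37.

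\bibitem{AA}
L. L. Avramov and R. Achilles, Relations between properties of a ring and its
associated graded ring, in \emph{Seminar D. Eisenbud/B. Singh/W. Vogel},
Vol.~2, Teubner, 1982.

\bibitem{AFH}
L. L. Avramov, H.-B. Foxby and B. Herzog, Structure of local homomorphisms,
\emph{J. Algebra} \textbf{164} (1994), 124--145.

\bibitem{SGA3}
M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Tome I,
revised edition, Soc. Math. France, 2011.

\bibitem{FT}
H.-B. Foxby and A. Thorup, Minimal injective resolutions under flat base change,
\emph{Proc. Amer. Math. Soc.} \textbf{67} (1977), 27--31.

\bibitem{GW}
S. Goto and K. Watanabe, On graded rings, II ($\mathbb Z^n$-graded rings),
\emph{Tokyo J. Math.} \textbf{1} (1978), 237--261.

\bibitem{Hashimoto}
M. Hashimoto, $F$-pure homomorphisms, strong $F$-regularity, and
$F$-injectivity, arXiv:0908.2703.

\bibitem{HM}
M. Hashimoto and M. Miyazaki, $G$-prime and $G$-primary $G$-ideals on
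$G$-schemes, arXiv:0906.1441.

\bibitem{Hochster}
M. Hochster, Non-openness of loci in Noetherian rings,
\emph{Duke Math. J.} \textbf{40} (1973), 215--219.

\bibitem{HR}
M. Hochster and L. J. Ratliff, Jr., Five theorems on Macaulay rings,
\emph{Pacific J. Math.} \textbf{44} (1973), 147--172.

\bibitem{HS}
J. Horiuchi and K. Shimomoto, Matijevic--Roberts type theorems, Rees rings and
associated graded rings, arXiv:2312.05477.

\bibitem{Kamoi}
Y. Kamoi, Noetherian rings graded by an abelian group,
\emph{Tokyo J. Math.} \textbf{18} (1995), 31--48.

\bibitem{MR}
J. Matijevic and P. Roberts, A conjecture of Nagata on graded Cohen--Macaulay
rings, \emph{J. Math. Kyoto Univ.} \textbf{14} (1974), 125--128.

\bibitem{Matsumura}
H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{PT}
M. Perling and G. Trautmann, Equivariant primary decomposition and toric
sheaves, arXiv:0802.0257.

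\bibitem{Perrin}
D. Perrin, Approximation des sch\'emas en groupes, quasi compacts sur un corps,
\emph{Bull. Soc. Math. France} \textbf{104} (1976), 323--335.

\bibitem{Schroer}
S. Schr\"oer, The structure of regular genus-one curves over imperfect fields,
arXiv:2211.04073.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
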